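\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\dist{\mathrm{dist}}

\title{A short proof of non-ergodicity for the noisy majority vote process on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ding and Huang (2025) that the noisy majority vote process on the regular tree of degree $d\ge 3$ has more than one equilibrium measure at small noise. The proof consists of one elementary induction and a union bound over walks, and it applies whenever the noise is at most $(8d)^{-4}$.
\end{abstract}

\section{Introduction}

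\subsection{Noisy majority vote process}

Let $G$ be a tree of bounded degree with vertex set $V$, and write $N(x)$ for the set of neighbors of $x\in V$. The main example is the infinite $d$-regular tree $\T_d$.

The noisy majority vote process with noise $\eps\in(0,1)$ is a Markov chain $(\sigma(t))_{t\ge0}$ on $\{-1,1\}^V$ in which all vertices are updated simultaneously and independently at times $t=1,2,\ldots$. With probability $1-\eps$ the update of $x$ is a \textbf{vote event}: $\sigma_x(t)$ is the sign of $\sum_{y\in N(x)}\sigma_y(t-1)$, or equals $\sigma_x(t-1)$ if this sum vanishes. With probability $\eps$ it is a \textbf{noise event}: $\sigma_x(t)$ is decided by a fair coin.

The process is called ergodic if it has only one equilibrium (that is, stationary) measure. Bramson and Gray \cite{BG21}, working in continuous time, showed that ergodicity fails on $\T_d$ for $d\ge5$ and small noise. Ding and Huang \cite{DH25} proved non-ergodicity of the chain above for every $d\geq 3$. We reprove their theorem, with an explicit range of $\eps$.

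\begin{thm}\label{thm-main}
Let $d\ge3$ and $0<\eps\le(8d)^{-4}$. Then the noisy majority vote process on $\T_d$ has at least two equilibrium measures.
\end{thm}

\subsection{Related works}

Our argument has three close predecessors.

\begin{enumerate}[i]
\item The original proof.

Ding and Huang \cite{DH25} bound the probability that a given set of vertices is entirely minus, by induction on time. Their bound depends on the clusters and trifurcations of the set, and propagating it takes a detailed enumeration. We neither use nor reprove that bound. We do borrow their notions of real minus, noise minus and update history, and their observation that only the need for two minus neighbors matters.

\item Toom's stability argument.

Toom \cite{Too80} proved stability for eroding automata on $\mathbb Z^n$ by explaining each error with a connected space-time graph whose size is linear in its number of noise points. Berman and Simon \cite{BS88} and G\'acs \cite{Gac95} simplified the construction for Toom's majority rule. Our proof belongs to this family. Besides the general plan, we take two ideas from it (see \cite[Section 3]{Gac95}): connected components of the history prevent noise points from being counted twice, and a ``span'' that grows backward in time pays for the edges.

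\item Toom contours on trees.

The closest work is by De Gaspari \cite[Theorem 2.7 and Remark 2.8]{DG25}. Among other results on nonamenable graphs, it contains a second proof of non-ergodicity on $\T_d$ for $d\ge3$, based on Toom contours as formulated by Swart, Szab\'o and Toninelli \cite{SST22}. That framework involves directed graphs with sources, sinks and charged edges, a theorem that such a contour is present behind every error, and a separate bound on its edges in terms of its sinks. Here all three are replaced by Lemma~\ref{lem-walk}, a statement about ordinary walks that we prove from scratch in half a page.
\end{enumerate}

\subsection{A word on proof strategy}

Start from all plus and trace a minus back to the noise that produced it. This history can be too large for a union bound by size: $k$ noise minuses at alternate vertices of a path generate a space-time triangle with about $k^2/2$ points. We therefore keep only a closed walk in the history, with at most four steps per distinct noise minus on it.

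To find this walk by induction, we allow its two endpoints to differ and control \emph{its length plus the tree distance between its endpoints}. The distance plays the role of the span. We then rebuild the history one point at a time, so that at most two components merge in each step, a device familiar from bootstrap percolation \cite{AL88}. A merger is handled by the triangle inequality. A walk can be extended to the new point at no cost, because one of the two minuses responsible for that point lies farther from the other endpoint.

\subsection{The extension to general trees}

The \textbf{minus biased vote process} of \cite{DH25} has the same noise events, but a vote event sets $\sigma_x(t)=-1$ exactly when two or more neighbors of $x$ are minus at time $t-1$. The only property of the voting rule that we use is
\begin{equation}\label{eq-two}
\text{if a vote event gives }\sigma_x(t)=-1,\text{ then }\big|\{y\in N(x):\sigma_y(t-1)=-1\}\big|\ge2 .
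\end{equation}
The majority rule on $\T_d$ with $d\ge3$ also satisfies \eqref{eq-two}, since a minus outcome, with or without a tie, requires at least $d/2>1$ minus neighbors. The next theorem contains Theorems 1.2 and 1.3 of \cite{DH25}.

\begin{thm}\label{thm-bound}
Let $d\ge3$ and $0<\eps\le(8d)^{-4}$. Let $\sigma$ be either the noisy majority vote process on $\T_d$ or the minus biased vote process on a tree with all degrees at most $d$. If $\sigma(0)$ is all plus, then
\[
\P(\sigma_v(T)=-1)\le\eps\qquad\text{for all }v\in V\text{ and }T\ge0 .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-main} assuming Theorem~\ref{thm-bound}]
Let $\mu_t$ be the law of $\sigma(t)$ started from all plus. The state space is compact, and the chain is Feller because its rule is local. Hence the averages $\frac1n\sum_{t<n}\mu_t$ converge weakly along a subsequence to an equilibrium measure $\mu^+$. Theorem~\ref{thm-bound} gives $\mu^+(\sigma_v=-1)\le\eps$. The dynamics is symmetric under flipping all spins, so the image $\mu^-$ of $\mu^+$ under the flip is also an equilibrium measure. Since $\mu^-(\sigma_v=-1)\ge1-\eps>\eps$, the two measures differ.
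\end{proof}

\section{Proof of Theorem~\ref{thm-bound}: counting walks}\label{sec-count}

We deduce Theorem~\ref{thm-bound} from one deterministic lemma, whose proof is given in Section~\ref{sec-induction}.

\subsection{Notations}

A \textbf{point} is a pair $(x,t)$ consisting of a \textbf{site} $x\in V$ and a time $t\ge1$. For points $a$ and $b$, let $\dist(a,b)$ be the distance in $G$ between their sites; times are ignored.

A point $(x,t)$ with $\sigma_x(t)=-1$ is a \textbf{noise minus} if its update is a noise event, and a \textbf{real minus} otherwise. Distinct points are noise minuses independently, each with probability $p=\eps/2$.

A \textbf{walk} of length $\ell\ge0$ in a graph is a sequence $a_0,\ldots,a_\ell$ in which consecutive terms are adjacent. Repetitions are allowed.

\subsection{Good walks in the update history}

For each real minus $(x,t)$, use \eqref{eq-two} to choose distinct $y,z\in N(x)$ that are minus at time $t-1$. Here $t-1\ge1$, because there is no minus at time $0$. We call the points $(y,t-1)$ and $(z,t-1)$ the two \textbf{causes} of $(x,t)$.

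\begin{defi}
Suppose that $\sigma_v(T)=-1$. The \textbf{update history} of $(v,T)$ is the undirected graph $H$ whose vertices are $(v,T)$ and all points obtained from it by repeatedly passing from a real minus to a cause. Its edges join each of its real minuses to their two causes.
\end{defi}

The graph $H$ is finite and connected, and each of its points is a noise minus or a real minus.

\begin{defi}
A walk in $H$ from $a$ to $b$ that has length $\ell$ and visits exactly $k$ distinct noise minuses is \textbf{good} if
\begin{equation}\label{eq-good}
\ell+\dist(a,b)\le4(k-1).
\end{equation}
\end{defi}

For example, if both causes $f,g$ of a real minus $e$ are noise minuses, then the walks $(f,e,g)$, $(e,f,e,g)$ and $(e,f,e,g,e)$ all satisfy \eqref{eq-good} with equality.

\begin{lem}\label{lem-walk}
Any two points of $H$, distinct or not, are joined by a good walk.
\end{lem}

\subsection{Enumeration of walks}

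\begin{proof}[Proof of Theorem~\ref{thm-bound} assuming Lemma~\ref{lem-walk}]
If $\sigma_v(T)=-1$, the lemma gives a walk from $(v,T)$ to itself, of some length $\ell\geq 0$, that visits at least $1+\ell/4$ distinct noise minuses.

Each step of this walk moves the site to a neighbor and changes the time by $\pm1$. There are at most $(2d)^\ell$ closed sequences of $\ell$ such steps starting at $(v,T)$. Each has at most $\max\{\ell,1\}$ distinct points, and hence at most $2^\ell$ non-empty sets of points. A fixed set of at least $1+\ell/4$ points consists of noise minuses with probability at most $p^{1+\ell/4}$. Since $4dp^{1/4}\le1/2$, a union bound gives
\[
\P(\sigma_v(T)=-1)\le\sum_{\ell\ge0}(2d)^\ell\,2^\ell\,p^{1+\ell/4}
=p\sum_{\ell\ge0}\big(4dp^{1/4}\big)^\ell\le2p=\eps.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem-walk}}\label{sec-induction}

List the points of $H$ in non-decreasing order of time, and let $H_j$ be the subgraph induced by the first $j$ of them. We show by induction on $j$ that
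\begin{center}
\emph{any points $a,b$ in the same component of $H_j$ are joined by a good walk in $H_j$.}
\end{center}
This is vacuous for $j=0$, and it is the lemma when $H_j=H$.

Let $e$ be the $j$-th point. Any point that has $e$ as a cause is later in time, so it is not in $H_j$. If $e$ is a noise minus, it is therefore isolated in $H_j$. The only new pair is then $a=b=e$, and the walk of length $0$ is good because $k=1$.

Now let $e$ be a real minus. Its neighbors in $H_j$ are exactly its two causes $f$ and $g$, and $\dist(f,g)=2$. Take $a,b$ in the same component of $H_j$.

\medskip
\noindent\textbf{Case 1:} neither $a$ nor $b$ is $e$. If $a$ and $b$ are connected in $H_{j-1}$, the induction hypothesis applies. Otherwise a self-avoiding path from $a$ to $b$ in $H_j$ must pass through $e$, say in the order $f,e,g$. Then $a,f$ lie in one component of $H_{j-1}$ and $g,b$ lie in another. Take good walks in $H_{j-1}$ from $a$ to $f$ and from $g$ to $b$, with parameters $(\ell_1,k_1)$ and $(\ell_2,k_2)$. They have no point in common, since they lie in different components. Joining them through $e$ thus gives a walk with $\ell=\ell_1+\ell_2+2$ and $k=k_1+k_2$. By the triangle inequality,
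\begin{align*}
\ell+\dist(a,b)&\le\big[\ell_1+\dist(a,f)\big]+\big[\ell_2+\dist(g,b)\big]+4\\
&\le4(k_1-1)+4(k_2-1)+4=4(k-1).
\end{align*}

\noindent\textbf{Case 2:} exactly one of $a,b$ is $e$. The reversal of a good walk is good, so we may assume $a=e$. For any vertices $x,y$ of a tree, all neighbors of $x$ but at most one are farther from $y$ than $x$ is. Hence one of the two causes, say $f$, satisfies
\[
\dist(f,b)=\dist(e,b)+1 .
\]
Case 1 gives a good walk in $H_j$ from $f$ to $b$. Put $e$ in front of it. The length increases by one, the distance between the endpoints decreases by one, and $k$ is unchanged. So the new walk is good.

\medskip
\noindent\textbf{Case 3:} $a=b=e$. Case 2 gives a good walk in $H_j$ from $f$ to $e$. Put $e$ in front of it. The length increases by one and the distance between the endpoints falls from $1$ to $0$, so this walk is good as well.\qed

\medskip
This completes the proofs of Theorems~\ref{thm-main} and~\ref{thm-bound}.

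\section{A by-product: continuous time}

Nothing above depends on this section. The induction did not require updates to be simultaneous, so it also applies to the model of \cite{BG21}, in which each vertex is updated at the times of its own rate-one Poisson process. Each update is a vote event or a noise event, with the same probabilities as before. We are not aware of an earlier proof for $d=3,4$ in this setting.

\begin{prop}
Let $d\ge3$ and $0<\eps\le(400d)^{-4}$. Then the continuous-time noisy majority vote process on $\T_d$ has at least two equilibrium measures.
\end{prop}

We use the Mecke formula \cite[Theorem 4.4]{LP17}: for a Poisson process $\eta$ with $\sigma$-finite, non-atomic intensity $\lambda$ and measurable $F\ge0$,
\[
\mathbb E\sum_{\substack{z_1,\ldots,z_n\in\eta\\ \text{distinct}}}F(z_1,\ldots,z_n;\eta)=\int\mathbb E\,F\big(z_1,\ldots,z_n;\eta\cup\{z_1,\ldots,z_n\}\big)\,d\lambda^n .
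\]

\begin{proof}
Start from all plus. By time averaging and spin-flip symmetry, as for Theorem~\ref{thm-main}, it suffices to show that $\P(\sigma_v(T)=-1)\le0.4$ for all $T$.

Points are now the updates $(x,t)$. The causes of a real minus $(x,t)$ are the latest updates before $t$ at two neighbors of $x$ that are minus just before $t$. If $\sigma_v(T)=-1$, the last update $o$ of $v$ before $T$ is a minus. Its history is almost surely finite, because the expected number of chains of $m$ updates that start at $v$, move between neighbors and have decreasing times in $(0,T)$ is at most $(dT)^m/m!$.

Section~\ref{sec-induction} now applies verbatim and gives a good walk from $o$ to $o$. The walks built there visit each point at most three times: each of the three cases adds at most one visit to the new point $e$, and none to older points. Take a spanning tree of the graph traced by the walk, and attach $(v,T)$ to $o$ as a root. The resulting tree has $n\ge1$ non-root points, at least $n/4$ of which are noise minuses, and its degrees are at most $7$.

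If an edge of this tree joins $(x,s)$ to $(y,t)$ with $s<t$, then the interval $\{x\}\times(s,t)$ contains no update. Two such intervals starting at different updates are therefore disjoint, and at most $7$ start at the same update. So their union has length at least $D/7$, where $D$ is the sum of $|t-s|$ over the $n$ edges.

Given $n$, there are at most $4^n$ shapes for the rooted tree, $d^n$ choices of its sites and $2^n$ choices of which points are noise minuses. Apply the Mecke formula to the Poisson process of updates, marked by their type and coin. For each choice, the expected number of such trees is at most
\[
\eps^{n/4}\int_{\mathbb R^n}\exp(-D/7)\,dt_1\cdots dt_n=14^n\eps^{n/4},
\]
where $t_1,\ldots,t_n$ are the times of the non-root points, integrated from the leaves to the root. Hence
\[
\P(\sigma_v(T)=-1)\le\sum_{n\ge1}\big(112\,d\,\eps^{1/4}\big)^n\le\sum_{n\ge1}(0.28)^n<0.4.\qedhere
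\]
\end{proof}

\end{document}
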